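\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\A}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Strongly $p$-embedded subgroups and covers]{Strongly $p$-embedded subgroups and covers of the affine line}
\author{Claude}
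\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. A subgroup $H\ne G$ is called \emph{strongly
$p$-embedded} when its order is divisible by $p$ while $H\cap H^g$ is a $p'$-group for each
$g\notin H$. For $p=2$ the theorem of Bender and Suzuki \cite{Bender,Suzuki} lists the
possibilities, and the classification of the finite simple groups depends on it. For odd $p$ the
dependence runs the other way: the examples of $p$-rank at least $2$ are found by inspecting the
known simple groups \cite[7.6.1]{GLS3}. Such a list says nothing about an unknown group, and it is
in unknown groups that these subgroups have to be dealt with, for example in the study of groups of
local characteristic $p$ \cite{MSS,PPSS}.

The closest earlier results are due to Parker and Stroth. Call $G$ a \emph{$\mathcal K_2$-group} if
the simple sections of its $2$-local subgroups are known simple groups. In \cite{PS1} they study
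$\mathcal K_2$-groups in which $C_H(t)$ has $p$-rank at least $2$ for every involution $t\in H$.
Together, \cite{PS1} and \cite{PS2} show that in a $\mathcal K_2$-group $F^*(H)$ cannot be a simple
group of Lie type in odd characteristic $p$ and of Lie rank at least $2$, apart from the case
$\PSL_3(p)$, which is left open.

Our main theorem applies to every finite group with a strongly $p$-embedded subgroup. It assumes
nothing about involutions or simple sections, and its proof uses no part of the classification.

\begin{theorem}\label{main}
Suppose that $p$ is a prime and $H$ is strongly $p$-embedded in the finite group $G$. Then there are
a non-trivial $p$-subgroup $Q$ of $H$ and a $p'$-element $\tau\in N_H(Q)$ such that the following
hold for $Z=\Omega_1(Z(Q))$.
\begin{enumerate}
\item $\gen\tau$ is irreducible on $Z$ and has at most $p-1$ orbits on $Z^\#$.
\item Every $\tau$-invariant subgroup $C$ of $C_G(Q)$ of order divisible by $p$ contains $Z$.
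\item If such a subgroup $C$ has abelian Sylow $p$-subgroups, then these are cyclic or equal to $Z$.
\end{enumerate}
\end{theorem}

Thus $\tau$ acts on $Z$ almost as a Singer cycle, in the way that a torus of a rank $1$ group of Lie
type acts on the centre of a Sylow subgroup.

\begin{corollary}\label{cor}
Suppose that $H$ is strongly $p$-embedded in the finite group $G$ and $P$ is a Sylow $p$-subgroup of
$H$.
\begin{enumerate}
\item Assume that $P$ is abelian or a trivial intersection subgroup, and that $Z(P)$ is not cyclic.
Then $Z(P)$ is elementary abelian, and some cyclic subgroup of $N_G(P)$ acts irreducibly on it with
at most $p-1$ orbits on $Z(P)^\#$.
\item $H/O_{p'}(H)$ has a unique minimal normal subgroup. If this is non-abelian, then $P$ has at
most two orbits on its simple factors.
\end{enumerate}
\end{corollary}

Two orbits occur in (ii) when $G=\Alt(2p)$ and $p\ge5$. For the problem of \cite{PS1,PS2} we obtain
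the next theorem, again with no $\mathcal K_2$-hypothesis.

\begin{theorem}\label{lie}
Suppose that $p$ is odd, $H$ is strongly $p$-embedded in the finite group $G$, and $F^*(H)$ is a
simple group of Lie type in characteristic $p$ of Lie rank at least $2$. Then one of the following
holds.
\begin{enumerate}
\item $F^*(H)\cong\PSL_3(p^a)$ with $a\ge2$.
\item $F^*(H)\cong\PSL_4(p)$ or $\PSU_4(p)$, and $H\ne F^*(H)$.
\item $H\cong\Aut(\PSL_3(5))$.
\end{enumerate}
In particular, $\PSL_3(p)$ is not strongly $p$-embedded in any finite group.
\end{theorem}

The classification implies that the three listed cases do not occur either; we have not been able
to remove them without it. In a $\mathcal K_2$-group, (i) and (ii) are excluded by
\cite[Corollary 1.4]{PS1} and \cite[Theorem 1.1]{PS2}. So the single group $\Aut(\PSL_3(5))$ is all
that remains of the problem left open in \cite{PS2}.

The proof of Theorem~\ref{main} is geometric. Among the \'etale $G$-covers of the affine line in
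characteristic $p$ whose monodromy lies in no conjugate of $H$, we choose one whose largest
ramification break at infinity is least. Its inertia group at infinity is $Q\gen\tau$. Strong
embedding forces every degeneration of the cover to contain another cover of the same kind. By
minimality the cover is therefore rigid, whereas a failure of the theorem would allow us to deform
it. The use of degenerations to relate covers to $p$-local subgroups comes from Raynaud's proof of
Abhyankar's conjecture \cite{Raynaud}, and patching comes from Harbater \cite{Harbater}. Deforming a
wild cover until it degenerates, in the spirit of Mori's bend-and-break, was done by Pries
\cite{Pries} for wild inertia of order $p$. We measure ramification by radii of convergence, as in
the theory of $p$-adic differential equations and in \cite{Temkin}.

Section~2 contains the facts about covers that we need. Theorem~\ref{main} and Corollary~\ref{cor}
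are proved in Section~3. Section~4 treats $\PSL_3(p)$, and Section~5 completes the proof of
Theorem~\ref{lie}. Only this last section uses a recognition theorem, namely Aschbacher's Classical
Involution Theorem.

\section{Preliminaries}

Throughout, $k$, $K$, $K'$ and $F$ are algebraically closed fields of characteristic $p$, and $F$ is
complete for a non-trivial absolute value. The line $\A$ has coordinate $x$, and
$\Gm=\A\setminus\{0\}$. For a finite group $G$, a \emph{$G$-cover} is a finite \'etale $G$-torsor,
which need not be connected. Its \emph{monodromy group} is the stabilizer of a connected component.

Let $\Gamma_K$ be the absolute Galois group of $K((1/x))$. A \emph{local homomorphism} is a
continuous homomorphism $\phi$ from $\Gamma_K$ to a finite group. Each cover of an open subset of
$\A_K$ determines one, up to conjugacy. For $k\subseteq K$ the map $\Gamma_K\to\Gamma_k$ is onto,
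and $\phi$ is \emph{defined over $k$} if it factors through this map. The \emph{slope}
$\sigma(\phi)$ is the largest upper ramification break, and is $0$ when $\phi$ is tame. If $\phi$
has image $D$ and cuts out the field $K((w))$, and if $n_g$ is the order of vanishing of $g(w)/w-1$,
then
\begin{equation}\label{slope}
|D|\,\sigma(\phi)=\sum_{g\in D^\#}n_g+\max_{g\in D^\#}n_g .
\end{equation}

We use Berkovich curves over $F$; see \cite[Chapter 4]{Berkovich} and \cite[Section 3]{CTT}. A field
with any absolute value, even the trivial one, is embedded in such an $F$ when necessary. Let $Y$ be
a $G$-cover of a region of the line. The number of components above any disc is at most $|G|$. It
follows that the monodromy group over a closed disc equals that over slightly larger discs, and the
monodromy group over an open disc, or over $\A$, equals that over a large closed subdisc.

For a point $z$ with coordinate in a complete extension of $F$, let $R(z)$ be the radius of the
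largest open disc about $z$ on which $Y$ is defined and trivial. If $z$ induces the Berkovich point
$\xi$, we also write $R(\xi)$. Let $\xi_r$ be the maximal point of the disc $|x|\le r$. For
$y\in Y$, let $I_y$ be the wild inertia subgroup of the stabilizer $G_y$. It is a normal
$p$-subgroup of $G_y$ and fixes every branch at $y$.

Suppose that $I_y=1$ for $y$ above $\xi_r$. Then $R(\xi_r)\ge r$ by Hensel's lemma. If also $r=1$
and $Y$ is defined over the whole unit disc, then the discriminant of its ring of power-bounded
functions is a unit of norm $1$, and so $Y$ extends to a $G$-cover of $\mathcal O_F\gen x$. We then
say that $Y$ has \emph{good reduction} on the disc. The reduction is a $G$-cover of the affine line
over the residue field, and its monodromy group is that of $Y$ over the disc. The same terms are
used for any disc $|x-c|\le|a|$.

\begin{lemma}\label{annulus}
Suppose that $X$ is a $D$-cover of an open annulus centred at $0$, and that $X$ is itself an annulus
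with coordinate $w$. For $g\in D^\#$, regard $i_g=-\log|g(w)/w-1|$ as a function of $u=\log|x|$.
\begin{enumerate}
\item Each $i_g$ is non-negative and affine, with derivative in $|D|^{-1}\ZZ$. For fixed $u$ and
$c$, the elements with $i_g\ge c$ form, with $1$, a normal subgroup. Those with $i_g>0$ form, with
$1$, a normal Sylow $p$-subgroup with cyclic quotient.
\item If $N\unlhd D$ and $g\notin N$, then $i_{gN}=\sum_{n\in N}i_{gn}$ on $X/N$.
\item $\log(|z|/R(z))=\sum_{g\in D^\#}i_g+\max_{g\in D^\#}i_g$, evaluated at $u=\log|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $g(w)/w-1$ has no zeros and has absolute value at most $1$, which gives the first
claim. The rest of (i) is proved as for local fields. If $W$ is a coordinate on $X/N$ and
$|w|=|w_0|$, Weierstrass preparation gives
$$|W(w)/W(w_0)-1|=\prod_{n\in N}|w/n(w_0)-1|.$$
This yields (ii). Taking $N=D$ shows that, for $\eta\le1$, the disc $|w/w_0-1|<\eta$ is a component
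above a disc of relative radius $\eta\prod_{g\ne1}\max(\eta,e^{-i_g})$. It has degree $1$ exactly
when $\eta\le e^{-i_g}$ for all $g\ne 1$. So (iii) holds.
\end{proof}

Every finite separable extension of $K((1/x))$ is generated by an algebraic function. So, given an
absolute value on $K$, a local homomorphism defines a cover of $|x|>r$ for large $r$.

\begin{lemma}\label{kappa}
Let $\phi$ be a local homomorphism over $K$ with $\sigma(\phi)>0$, and fix an absolute value on $K$.
\begin{enumerate}
\item There is $\kappa(\phi)>0$ such that $R(z)=\kappa(\phi)|z|^{1-\sigma(\phi)}$ for large $|z|$.
Pulling back along $x\mapsto ax+c$ multiplies $\kappa(\phi)$ by $|a|^{-\sigma(\phi)}$.
\item If $\phi$ is defined over a trivially valued subfield, then $\kappa(\phi)=1$.
\item If $\sigma(\psi)<\sigma(\phi)$ and $\ker\phi'\cap\ker\psi=\ker\phi\cap\ker\psi$, then
$\sigma(\phi')=\sigma(\phi)$ and $\kappa(\phi')=\kappa(\phi)$.
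\end{enumerate}
\end{lemma}

\begin{proof}
For small $|w|$ the series for $1/x$ and $g(w)/w-1$ are dominated by their first terms. So (i) and
(ii) follow from \eqref{slope} and Lemma~\ref{annulus}(iii). In (iii) we have
$\min(R_{\phi'},R_\psi)=\min(R_\phi,R_\psi)$, and $R_\psi>R_\phi$ for large $|z|$.
\end{proof}

We call $\phi$, or a cover with local homomorphism $\phi$, \emph{$k$-normalized} if $\kappa(\phi)=1$
for every absolute value on $K$ which is trivial on $k$.

\begin{lemma}\label{convex}
Let $Y$ be a cover of an open set $\mathcal U\subseteq\A_F$, with invariants $\sigma>0$ and $\kappa$.
\begin{enumerate}
\item If $\mathcal U$ contains $|x|>r_0$, then $-\log R(\xi_r)$ is a convex function of $\log r$ for
$r\ge r_0$. Hence $R(\xi_r)\le\kappa r^{1-\sigma}$ for $r\ge r_0$.
\item Suppose that $\mathcal U=\A$ and that $Y$ has non-trivial good reduction of slope $\ov\sigma$
on $|x|\le1$. Then $R(\xi_1)=1$ and $R(\xi_r)\le r^{1-\ov\sigma}$ for $r\ge1$. Moreover
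$\ov\sigma\le\sigma$, and $\kappa=1$ if $\ov\sigma=\sigma$.
\item Suppose that $\mathcal U=\A$ and that $Y$ has non-trivial good reduction on two disjoint
discs, with slopes $\ov\sigma_1$ and $\ov\sigma_2$. Then
$(\ov\sigma_1-1)+(\ov\sigma_2-1)\le\sigma-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hasse derivatives $\partial_n$ with respect to $x$ extend uniquely to \'etale algebras. The cover
is trivial on a disc exactly when the Taylor series of all $a\in\mathcal O(Y)$ converge there. Hence
$$\lambda(\xi):=-\log R(\xi)=\sup_a\limsup_n\frac1n\log\|\partial_na\|_\xi .$$
Here $\|a\|_\xi=\max_i|c_i|_\xi^{1/i}$, where the $c_i\in\mathcal O(\mathcal U)$ are the coefficients
of the characteristic polynomial of $a$. Consider any inequality which bounds $\log|c|$ at one point
by a weighted mean of its values at finitely many others. If it holds for all
$c\in\mathcal O(\mathcal U)$, then it holds for $\lambda$. This gives (i).

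For (ii), give the residue field the trivial absolute value. For a function $\ov a\neq0$ on the
reduction and $r\ge1$, the norm $\|\ov a\|_{\xi_r}$ is a fixed power of $r$. So the function
$\ov\lambda$ of the reduction is a multiple of $\log r$, and it equals $(\ov\sigma-1)\log r$ by
Lemma~\ref{kappa}. Lift $\ov a$ to $a\in\mathcal O(Y)$ with $\|a\|_{\xi_1}\le1$. The characteristic
polynomial of $\partial_na$ has coefficients in $\mathcal O_F[x]$ and reduces to that of
$\partial_n\ov a$. Therefore $\|\partial_na\|_{\xi_r}\ge\|\partial_n\ov a\|_{\xi_r}$, and
$R(\xi_r)\le r^{1-\ov\sigma}$ for $r\ge1$. Good reduction gives $R(\xi_1)\ge1$, so $R(\xi_1)=1$, and
$\kappa\ge1$ by (i). Letting $r$ grow gives the last claim.

For (iii), let $\xi$ be the point where the paths from the two discs to infinity meet. Take
$\eta_1,\eta_2,\eta_3$ at the same small logarithmic distance from $\xi$, towards the two discs and
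towards infinity. Counting zeros shows that $3\log|c|_\xi\le\sum_i\log|c|_{\eta_i}$ for polynomials
$c$. Hence
$$(\lambda(\xi)-\lambda(\eta_1))+(\lambda(\xi)-\lambda(\eta_2))\le\lambda(\eta_3)-\lambda(\xi).$$
By (i) and (ii), the derivative of $\lambda$ along the $i$th path lies between $\ov\sigma_i-1$ and
$\sigma-1$. The result follows.
\end{proof}

The next lemma is a form of patching.

\begin{lemma}\label{patch}
Let $Y$ be a $G$-cover of $\Gm$ over $k$, and let $T$ be an irreducible $k$-variety. Let $X$ be a
$G$-cover of $T\times\Gm$ whose fibre at some $t_0\in T(k)$ has the same local homomorphism as $Y$.
Then, over some $K\supseteq k(T)$ of finite transcendence degree over $k$, there is a $G$-cover $Y'$
of $\Gm$ with the local homomorphism of the generic fibre of $X$. It is isomorphic to $Y$ over
$K((x))$, and its monodromy group contains that of $Y$.
\end{lemma}

\begin{proof}
Take a large $F$ in which $k$ is trivially valued. Elements of $k((1/x))$ converge on $|x|>1$, so
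$Y\cong X_{t_0}$ there. If $t\in T(F)$ is generic over $k$ and close enough to $t_0$, then
$X_t\cong X_{t_0}$ on $2\le|x|\le3$ by Hensel's lemma. Glue the finite, possibly branched, covers
given by $Y$ on $|x|\le3$ and by $X_t$ on $|x|\ge2$. By rigid GAGA the result is algebraic, so it
descends to a field $K$ as stated. Its monodromy group over $|x|=1$ is already that of $Y$.
\end{proof}

\begin{lemma}\label{constant}
Let $K$ have transcendence degree $1$ over $k$, and let $Y$ be a $G$-cover of $\A_K$. Suppose that
for each non-trivial absolute value $v$ of $K$ which is trivial on $k$ there is $c_v\in K$ such that
$Y$ has good reduction on $|x-c_v|\le1$. Then a translate of $Y$ is defined over $k$. If every $c_v$
is $0$, then $Y$ is defined over $k$.
\end{lemma}

\begin{proof}
The cover comes from a cover of $T_0\times\A$, where $T_0$ is open in a smooth projective curve $T$
over $k$. Good reduction is witnessed by one function whose characteristic polynomial has integral
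coefficients and unit discriminant for the Gauss norm. So, after replacing $T$ by a finite cover, we
may assume for each of the finitely many $v\in T\setminus T_0$ that $c_v\in k(T)$ and that the Gauss
valuation for $x-c_v$ is unramified in $Y$.

Since $H^1(T,\mathcal O_T)$ has finite dimension, there are a monic additive polynomial $L$ over $k$
and $h\in\mathcal O(T_0)$ such that $h-L(c_v)$ is regular at each such $v$. Enlarge $k(T)$ to contain
a root $c$ of $L(c)=h$. Then $c$ is regular above $T_0$ and $c-c_v$ is regular above $v$. If every
$c_v$ is $0$, take $c=0$. In the coordinate $x-c$, the cover is unramified in codimension $1$ on
$T\times\A$, and so it is \'etale by purity of the branch locus. As $T$ is proper,
$\pi_1(T\times\A)=\pi_1(T)\times\pi_1(\A_k)$ by \cite[X.1.7]{SGA1}. Hence the geometric generic fibre
is defined over $k$.
\end{proof}

The last lemma is needed only in Section~4. Let $X$ be a connected component, with group $M$, of the
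restriction of an algebraic cover to an open annulus. By semistable reduction, after finitely many
circles are removed, the components of $X$ are annuli as in Lemma~\ref{annulus}, each with a group
$D\le M$. For a finite $M$-set $\Lambda$, let $X_\Lambda$ be the associated cover of degree
$|\Lambda|$ and put
$$\mu_\Lambda(u)=\sum_{g\in D^\#}\bigl(|\Lambda|-|\mathrm{Fix}_\Lambda(g)|\bigr)\,i_g(u).$$

\begin{lemma}\label{disc}
The function $\mu_\Lambda$ extends to a continuous convex function. The increase of its derivative
across an open subannulus is $\sum(2\gamma-2+e)$, summed over the components of $X_\Lambda$ above the
subannulus, where $\gamma$ is the genus and $e$ the number of ends of the component.
\end{lemma}

\begin{proof}
This is the discriminant function of $X_\Lambda$ studied in \cite{Lut} and
\cite[Section 2.3]{Ramero}. The formula is the Riemann--Hurwitz formula for wide open curves; see
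\cite[Section 4]{CTT}.
\end{proof}

\section{The proof of Theorem~\ref{main}}

From now on we assume the following.

\begin{hypothesis}
$H$ is strongly $p$-embedded in the finite group $G$, and $\Omega$ is the set of cosets of $H$ in $G$.
\end{hypothesis}

Each non-trivial $p$-subgroup has exactly one fixed point on $\Omega$, and its normalizer fixes that
point. Call a $G$-cover \emph{essential} if its monodromy group has no fixed point on $\Omega$.

\begin{lemma}\label{exist}
Essential covers of $\A$ exist, and each has slope greater than $1$.
\end{lemma}

\begin{proof}
By \cite{Raynaud}, every finite group generated by its $p$-subgroups is the monodromy group of a
cover of $\A$. This applies to $O^{p'}(G)$, which is transitive on $\Omega$ by the Frattini argument.

Now take an essential cover of slope $\sigma$, with monodromy group $M$ and inertia group $D$ at
infinity. As $\A$ has no non-trivial tame covers, $O_p(D)\ne1$, and so $D\ne M$. By \eqref{slope} and
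the Riemann--Hurwitz formula,
$$-2\le|M|\Bigl(\sigma-1-\frac{1+\max n_g}{|D|}\Bigr)\le|M|(\sigma-1)-2|M:D|.$$
Hence $\sigma>1$.
\end{proof}

Slopes of $G$-covers lie in $|G|^{-1}\ZZ$. We may therefore define $\sigma_0>1$ to be the least slope
of an essential cover of $\A$, over all algebraically closed fields of characteristic $p$.

\begin{lemma}\label{tail}
Let $Y$ be a $G$-cover of $\A_F$.
\begin{enumerate}
\item Let $A$ be a closed disc with maximal point $\Sigma$, or an open annulus with skeleton
$\Sigma$. Suppose that $I_y\ne1$ for all $y$ above $\Sigma$, and that $Y$ is essential on no closed
disc in $A\setminus\Sigma$. Then $Y$ is not essential on $A$.
\item If $Y$ is essential on a closed disc, or on $\A$, then it has essential good reduction on some
subdisc.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y$ above $\Sigma$, let $\pi(y)\in\Omega$ be the fixed point of $I_y$. It is fixed by $G_y$.
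Since $G_{y'}\le G_y$ for $y'$ near $y$, the map $\pi$ is locally constant above $\Sigma$. The set
$A\setminus\Sigma$ is a disjoint union of open discs. Let $X$ be a component above one of them. By
hypothesis its stabilizer fixes a point of $\Omega$, and it contains $I_y$ for every boundary point
$y$ of $X$. So $\pi$ takes a single value on the boundary of $X$, and we give it this value on $X$.
We obtain a locally constant $G$-map from the preimage of $A$ to $\Omega$. This proves (i).

For (ii), consider the Berkovich points $\xi$ of the given region such that $Y$ is essential on the
compact connected set $A_\xi$ of points below or equal to $\xi$. By compactness and Zorn's lemma there
is a minimal such $\xi$. If $\xi$ has type $1$ or $4$, then $A_\xi=\{\xi\}$ and the monodromy group
is a $p$-group, because the completed residue field of $\xi$ has no tame extensions. This is
impossible. If $\xi$ has type $3$, then each point above it has just one branch over the open disc
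$A_\xi\setminus\{\xi\}$. So $Y$ is essential on this open disc and hence on a smaller closed disc,
against minimality. Thus $A_\xi$ is a disc $|x-c|\le|a|$. By (i) and minimality, $I_y=1$ above $\xi$,
as required.
\end{proof}

The next result is the central step of the proof.

\begin{proposition}\label{rigid}
Let $K$ have finite transcendence degree over $k$, and let $Y$ be a $k$-normalized essential cover of
$\A_K$ of slope $\sigma_0$. Then a translate of $Y$ is defined over $k$.
\end{proposition}

\begin{proof}
Absolute values extend to larger fields, so being $k$-normalized is preserved by descent to an
intermediate field. It is also preserved by translation. By induction we may therefore assume that
the transcendence degree is $1$. Let $v$ be a non-trivial absolute value of $K$ which is trivial on
$k$. By Lemma~\ref{tail}(ii), $Y$ has essential good reduction on a disc $|x-c_v|\le|a|$, and we may
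take $a,c_v\in K$. The reduction has slope at least $\sigma_0$. So Lemma~\ref{convex}(ii) gives
$\kappa=1$ in the coordinate $(x-c_v)/a$. By Lemma~\ref{kappa}(i), $|a|=1$. Now apply
Lemma~\ref{constant}.
\end{proof}

We next construct deformations. Let $\tau$ have order $m$ prime to $p$, and let it act on the line
with coordinate $s=x^{1/m}$ by a primitive $m$th root of unity $\zeta$. Suppose that $\tau$ acts on a
finite group $C$. A \emph{$\tau$-cover with group $C$} is a $C$-cover $W$ of the affine $s$-line,
together with a compatible action of $C\rtimes\gen\tau$ in which $\tau$ fixes a point above $0$. Its
local homomorphism and slope are those of the resulting $C\rtimes\gen\tau$-cover of the punctured
$x$-line. Let $W(t)$ be the pull-back of $W$ along $s\mapsto ts$. Suppose that $W$ is non-trivial, is
defined over $k$ and has slope $\beta$, and that $t\neq0$. Then $W(t)$ has $\kappa=|t|^{-m\beta}$ for
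absolute values which are trivial on $k$. Hence, for $K'\supseteq k$,
\begin{equation}\label{moves}
W(t)\text{ is $K'$-normalized only if }t\in K'.
\end{equation}

For example, let $E$ be an irreducible $\FF_p\gen\tau$-module of order $q=p^r$. Let $J$ be the set of
positive integers $j$ such that $\zeta^j$ is an eigenvalue of $\tau$ on $E$. It consists of $r$
residue classes modulo $m$, permuted cyclically by multiplication by $p$. Given $j\in J$, identify
$E$ with $\FF_q$ so that $\tau$ acts as $\zeta^j$. By Artin--Schreier theory, the $\tau$-covers with
group $E$ are given by
\begin{equation}\label{AS}
y^q-y=f(s),
\end{equation}
where $f$ is a polynomial whose exponents are congruent to $j$ modulo $m$ and not divisible by $q$.
Taking $p'$-parts matches the possible exponents bijectively with the $n\in J$ prime to $p$. The slope
is the largest $n/m$ which occurs. In particular, some non-trivial $\tau$-cover with group $E$ has
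slope at most $1$.

Now let $Y$ be a cover of $\Gm$ over $k$, with any finite group $G_1$, whose local homomorphism $\phi$
has image $Q\rtimes\gen\tau$ with $Q$ a $p$-group. The tame quotient $\chi:\Gamma_k\to\gen\tau$
determines $\zeta$. Let $W$ be a $\tau$-cover over $k$ with group $C\le C_{G_1}(Q)$, and write the
local homomorphism of $W(t)$ as $(c_t,\chi)$. By the Katz--Gabber theorem \cite{Katz}, $\phi$ comes
from a $Q\gen\tau$-cover $X_0$ of $\Gm$. Form the fibre product of $X_0$ and $W(t)$ over the $s$-line,
and extend the group along the multiplication map $C\rtimes Q\gen\tau\to G_1$. This is a family of
covers with local homomorphisms $c_t\phi$. At $t=0$ the $\tau$-fixed point shows that the fibre is
induced from $X_0$. So Lemma~\ref{patch} gives a cover $Y'$ with local homomorphism $c_t\phi$, where
$t$ is transcendental over $k$. We call $Y'$ the \emph{twist} of $Y$ by $W$. In the same way we can
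twist by two $\tau$-covers whose groups commute, using independent parameters. If the $\tau$-covers
have slopes less than $\sigma(\phi)$, then Lemma~\ref{kappa} shows that $Y'$ is $k$-normalized and has
slope $\sigma(\phi)$.

\begin{lemma}\label{small}
If $p$ divides $|C|$, then over some field there is a non-trivial $\tau$-cover with group $C$ and
slope at most $1$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a $C$-cover of part of the $s$-line over $F$ has
$R(0)=r\in|F^\times|$ and is defined on $|s|\le r$. It is trivial on $|s|<r$, so $I_y=1$ above the
maximal point of the closed disc, and there is good reduction. The reduction is non-trivial, since
otherwise the cover would be trivial on a larger disc. If there is a compatible action of $\tau$ with
a fixed point above $0$, then the reduction is a $\tau$-cover.

Choose $b\in C$ of order $p$ and $t\in F$ with $0<|t|<1$. On the punctured disc $0<|s-1|<1$ take the
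$C$-cover induced from the $\gen b$-cover $y^p-y=t/(s-1)$. It is trivial where $|s-1|>|t|$. Transport
it by the powers of $\tau$ to the discs about the other $\zeta^i$, and glue with the trivial cover
elsewhere. We get an algebraic cover, branched only at the $\zeta^i$, on which $\tau$ acts with a
fixed point above $0$. Now replace the absolute value by one with $|t|>1$, and pass to a complete
field with value group $\mathbb R_{>0}$. In the coordinate $1/(s-1)$ we have $\sigma=1$ and
$\kappa=1/|t|$. By Lemma~\ref{convex}(i), $R(\xi_1)<1$, so $I_y\ne1$ above $\xi_1$. Thus the cover is
not trivial on $|s|<1$. So $R(0)<1$, and the observation provides a non-trivial $\tau$-cover.

Choose a non-trivial $\tau$-cover $W$, over $k$ say, whose slope $\beta$ is as small as possible, and
suppose that $\beta>1$. Regard $W$ as a $C\rtimes\gen\tau$-cover of $\Gm$, with inertia group
$Q_1\gen{\tau_1}$ at infinity. Twist it by a non-trivial $\tau_1$-cover $W_1$ of the form \eqref{AS},
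with group inside $Z(Q_1)$ and slope at most $1$. The twist $W'$ agrees with $W$ at $0$, so it is a
$\tau$-cover. It is $k$-normalized and has slope $\beta$. On the $s$-line its slope is $m\beta$, and
it is still $k$-normalized. Repeat the proof of Proposition~\ref{rigid} on the $s$-line, with the
observation in place of Lemma~\ref{tail}. All the discs are now centred at $0$, so $W'$ is defined
over $k$. Then so is the local homomorphism of $W_1(t)$, contrary to \eqref{moves}.
\end{proof}

Fix an essential cover $Y$ of $\A_k$ of slope $\sigma_0$. Write the image of its local homomorphism
$\phi$ as $Q\gen\tau$, where $Q\ne1$ is a normal $p$-subgroup and $\tau$ is a $p'$-element of order
$m$. After conjugation $Q\gen\tau\le H$. Put $Z=\Omega_1(Z(Q))$. We enlarge $k$ whenever necessary.

\begin{lemma}\label{key}
Let $W_1$ and $W_2$ be non-trivial $\tau$-covers with groups $C_1\le C_G(Q)$ and $C_2\le Z$ and with
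slopes less than $\sigma_0$. Then $C_1\cap C_2\ne1$, and the two slopes are equal.
\end{lemma}

\begin{proof}
Twist $Y$ by $W_1$ and $W_2$, with parameters $t_1,t_2$ algebraically independent over $k$. Let
$\psi_i=(c_i,\chi)$ be the local homomorphism of $W_i(t_i)$. The twist is a $k$-normalized essential
cover of $\A_K$ of slope $\sigma_0$, with local homomorphism $c_1c_2\phi$. By
Proposition~\ref{rigid} it is defined over a field $K'$ of transcendence degree at most $1$ over $k$.
So $c_1c_2=1$ on the kernel $N$ of $\Gamma_K\to\Gamma_{K'}$.

If $C_1\cap C_2=1$, then both $\psi_i$ are trivial on $N$, and \eqref{moves} gives $t_1,t_2\in K'$.
Suppose instead that $\sigma(\psi_i)>\sigma(\psi_j)$, where $\{i,j\}=\{1,2\}$. The homomorphism
$(c_1c_2,\chi)$ is defined over $K'$, so $\psi_i$ is $K'$-normalized by Lemma~\ref{kappa}. Hence
$t_i\in K'$. Then $c_i$ is trivial on $N$, so $c_j$ is too, and $t_j\in K'$. In both cases the
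independence of $t_1$ and $t_2$ is contradicted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E$ be a minimal $\tau$-invariant subgroup of $Z$, and let $C$ be as in (ii). By
Lemmas~\ref{small} and \ref{key}, $C\cap E\ne1$, so $E\le C$. Letting $C$ run through the minimal
$\tau$-invariant subgroups of $Z$ and using Maschke's theorem, we get $E=Z$. This proves (ii) and the
irreducibility in (i).

Put $q=p^r=|Z|$ and define $J$ as above. Lemma~\ref{key}, applied to the covers $y^q-y=s^n$, shows
that $J\cap[1,m]$ has just one member $j$ which is prime to $p$. This set has $r$ members, and it
contains $n/p$ whenever it contains a multiple $n$ of $p$. So it is $\{j,pj,\dots,p^{r-1}j\}$. As
$\zeta^j\in\FF_q$, it follows that
\begin{equation}\label{digit}
d_0=j(q-1)/m\quad\text{is an integer with}\quad 1\le d_0\le(q-1)/p^{r-1}<p .
\end{equation}
The order of $\zeta^j$ is at least $m/j=(q-1)/d_0$. This proves (i).

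Suppose that $C$ has abelian Sylow $p$-subgroups. Since $Z\le Z(C)$, transfer gives $C'\cap Z=1$, and
$C'$ is a $p'$-group by (ii). So $A=C/O_{p'}(C)$ is an abelian $p$-group. Identifying $Z$ with its
image, we have $\Omega_1(A)=Z$ by (ii) and Maschke's theorem. If $r=1$, then $A$ is cyclic. Suppose
that $r\ge2$ and $A\ne Z$, and replace $C$ by the preimage of $\Omega_2(A)$. Then $A$ is the group of
Witt vectors of length $2$ over $\FF_q$, on which $\tau$ acts as the Teichm\"uller element $[\zeta^j]$.

By Lemma~\ref{small} there is a non-trivial $\tau$-cover $W$ with group $C/Z$ and slope at most $1$.
Its quotient with group $A/Z\cong\FF_q$ is still wildly ramified and has slope at most $1$. So by
\eqref{AS} the quotient is $y^q-y=as^j$ with $a\ne0$. This lifts to the Artin--Schreier--Witt cover
with group $A$ and right-hand side $[as^j]$, which has slope $pj/m$ by Schmid's conductor formula (see
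\cite{Thomas}). Now $C$ is the fibre product of $C/Z$ and $A$ over $A/Z$, and $\tau$ has only one fixed
point above $0$ in the $A/Z$-cover. So the fibre product of the two covers is a $\tau$-cover with group
$C$. As $pj\le m$, its slope lies between $pj/m$ and $1$, and so it differs from $j/m$. This
contradicts Lemma~\ref{key} and proves (iii).
\end{proof}

Put $\ov H=H/O_{p'}(H)$. By coprime action $C_{\ov H}(\ov Q)=\ov{C_H(Q)}$, so Theorem~\ref{main}(ii)
also holds in $\ov H$. If $Q$ normalizes a subgroup of order divisible by $p$, then it centralizes an
element of order $p$ in that subgroup. Hence every $Q\gen\tau$-invariant subgroup of $\ov H$ of order
divisible by $p$ contains $\ov Z$.

\begin{lemma}\label{factors}
Suppose that $M_1\times\dots\times M_n\le\ov H$, where the $M_i$ have order divisible by $p$, are
normalized by $Q$ and are permuted by $\tau$. Then $\tau$ permutes them transitively and
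$\ov Z=\prod_i(\ov Z\cap M_i)$. Either $n=1$, or $n=2$ and $|Z|=p^2$.
\end{lemma}

\begin{proof}
The product over any $\tau$-orbit contains $\ov Z$, so there is one orbit. Let $Z_i$ be the projection
of $\ov Z$ to $M_i$. Then $\prod Z_i$ is elementary abelian, $\tau$-invariant and centralized by $Q$,
so it equals $\ov Z$ by Maschke's theorem. Put $q_1=|Z_1|$. All $\tau$-orbits on $\ov Z^\#$ have the
same length, which is at least $(q_1^n-1)/(p-1)$, and one of them lies in $\bigcup Z_i^\#$. Therefore
$1+q_1+\dots+q_1^{n-1}\le n(p-1)$. The inequality between the arithmetic and geometric means gives
$q_1^{n-1}<p^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $Q\le P$. For (i), apply Theorem~\ref{main} with $C=C_G(Q)$ if $P$ is abelian. If
$P$ is a trivial intersection subgroup, then $\tau$ normalizes $P$ and we take $C=Z(P)$. For (ii),
every minimal normal subgroup of $\ov H$ contains $\ov Z$, so there is only one. If it is non-abelian,
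apply Lemma~\ref{factors} to the products of its simple factors over the $Q$-orbits.
\end{proof}

\section{The case $F^*(H)\cong\PSL_3(p)$}

This section proves the following part of Theorem~\ref{lie}.

\begin{theorem}\label{L3}
If $p$ is odd and $F^*(H)\cong\PSL_3(p)$, then $H\cong\Aut(\PSL_3(5))$.
\end{theorem}

We suppose that $H$ is a counterexample, and keep $Y$, $Q$, $\tau$ and $Z$ from Section~3. Let
$H_0=H\cap\PGL_3(p)$, let $P\ge Q$ be a Sylow $p$-subgroup, and put $B=N_{H_0}(P)$ and $V=P/Z(P)$. Let
$U_1$ and $U_2$ be the unipotent radicals of the two maximal parabolic subgroups of $H_0$ containing
$B$. We call their conjugates \emph{radicals}. Each radical $U$ has order $p^2$, and $N_H(U)$ is a
subgroup of $\mathrm{AGL}_2(p)$ containing $\mathrm{ASL}_2(p)$. Every other non-trivial $p$-subgroup
has its normalizer in $H_0$ inside a conjugate of $B$.

We first describe the local homomorphisms into $P\gen\tau$, for any $p'$-element $\tau\in N_H(P)$,
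with $m$, $\zeta$ and $s$ as before. Write $P=V\times Z(P)$ as a set, with multiplication
$(v,z)(v',z')=(v+v',z+z'+\frac12[v,v'])$, in such a way that $\tau$ preserves both factors. Let $\Phi$
denote the Frobenius map. By Artin--Schreier theory, applied to $V$ and then to $Z(P)$, these local
homomorphisms come from the covers of $\Gm$ given by
$$\Phi y-y=f,\qquad \Phi w-w=h+\tfrac12[f,y].$$
Here $f$ and $h$ are $\tau$-equivariant polynomials in $s$, with coefficients in $V\otimes K$ and
$Z(P)\otimes K$ respectively, and all exponents are prime to $p$. With $\theta=s\,d/ds$, define a
series in fractional powers of $s$ by
$$\omega=\theta h+\tfrac12[\theta f,f]+\sum_{n\ge1}[\theta f,\Phi^{-n}f].$$
The next lemma is a simple instance of the conductor formulae of \cite{Abrashkin}.

\begin{lemma}\label{omega}
Suppose that $\deg f\le m$. If $\omega$ has leading term $cs^\nu$ with $\nu>m$, then $\sigma=\nu/m$ and
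$\kappa=1/|c|$. Otherwise $\sigma\le1$.
\end{lemma}

\begin{proof}
Fix $\nu>m$ with $\nu\ge\deg\omega$. Take a point of the cover with coordinates $s_0,y_0$, where
$|s_0|$ is large. Consider a disc $s=s_0(1+\eta)$ with $|\eta|=O(|s_0|^{-\nu})$, and write
$f=f_0+f_1$ with $f_0=f(s_0)$. Then $|f_1|<1$, so on the disc $y=y_0+y_1$, where $\Phi y_1-y_1=f_1$ and
$|y_1|<1$. Modulo the image of $\Phi-1$ we have
$$[f_0,y_1]=[\Phi y_0-y_0,y_1]\equiv[\Phi y_0,y_1-\Phi y_1]=[f_1,y_0+f_0].$$
Constants and functions of norm less than $1$ lie in this image. So the right-hand side of the second
equation is equivalent to $h+[f_1,y_0+\frac12f_0]$. The coefficients of this polynomial in $\eta$ are
$O(|s_0|^{\max(2m,\nu)})$, so its terms of degree at least $2$ have norm less than $1$. Also
$y_0=\sum_{i=1}^n\Phi^{-i}f_0+\Phi^{-n}y_0$ for all $n$, so the coefficient of $\eta$ is
$cs_0^\nu+o(|s_0|^\nu)$, where $c$ is the coefficient of $s^\nu$ in $\omega$. If $c\ne0$, the largest
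disc on which the cover is trivial is therefore $|\eta|<|cs_0^\nu|^{-1}$. If $\deg\omega\le m$, the
cover is trivial on our disc for every $\nu>m$. Now use Lemma~\ref{kappa}(i).
\end{proof}

\begin{lemma}\label{radical}
$Q=Z$ is a radical.
\end{lemma}

\begin{proof}
If $|Z|=p^2$, then $Q=Z$, and this is a radical because $\tau$ is irreducible on it. If $Z$ is
generated by a regular unipotent element, then $Q=Z$ and $O_p(C_H(Q))$ is elementary abelian of order
$p^2$, against Theorem~\ref{main}(iii). So we may suppose that $Z=Z(P)$. Then $\tau$ normalizes $P$,
and the local homomorphism of $Y$ is given by a pair $(f,h)$.

We claim that $\deg f\le m$. Twist $Y$ by a non-trivial $\tau$-cover with group $Z$ and slope at most
$1$. This does not change $f$, and the twist is not defined over $k$. By Proposition~\ref{rigid} there
is $c\notin k$ such that the Artin--Schreier class of $f(s(1+c/x)^{1/m})$ is defined over $k$. Suppose
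that $n=\deg f>m$, and write $n-m=p^en'$ with $p\nmid n'$. A term $s^l$ of $f$ gives rise to terms
$c^is^{l-im}$. When $l-im=p^an'$, such a term contributes a multiple of $c^{i/p^a}$ to the coefficient
of $s^{n'}$ in the reduced form of the class. The power $c^{1/p^e}$ arises only if $i=p^{a-e}$ and
$l=p^{a-e}n$, that is, only for $l=n$ and $i=1$. Its coefficient is non-zero, since $p\nmid n$. As $c$
is transcendental over $k$, this is a contradiction, and the claim follows.

Translation does not change the class of a polynomial of degree at most $m$. So Lemmas~\ref{patch} and
\ref{omega} and Proposition~\ref{rigid} show that $(f,h)$ lies in no irreducible family of pairs in
which $\deg f\le m$ and the leading term of $\omega$ is constant, but $f$ varies. We construct such a
family. The non-zero coefficients of $f$ are eigenvectors of $\tau$ with distinct eigenvalues, so $f$
has at most two terms. Note also that if $\tau$ is irreducible on $V$, then it interchanges $U_1$ and
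$U_2$, and so its eigenvalues are negatives of one another.

Suppose that $f=0$. Let $j\ge1$ be least such that $\zeta^j$ is an eigenvalue on $V$; then $p\nmid j$.
Let $v$ be an eigenvector, chosen in $V$ if $\tau$ is reducible, and take $f=tvs^j$. In the reducible
case $\omega$ is unchanged. In the irreducible case $j\le m/2$, and the new terms of $\omega$ have
degree less than $m$.

Suppose that $f=v_1s^i+v_2s^j$ has two terms. Multiply $v_1$ by $t_1$, $v_2$ by $t_2$, and the
coefficient of $s^{i+j}$ in $h$ by $t_1t_2$. The exponents $a+b/p^n$, with $a,b\in\{i,j\}$ and
$n\ge1$, are distinct and are not integers. So each coefficient of $\omega$ is multiplied by a monomial
in $t_1,t_2$ with rational exponents, and a one-dimensional subtorus preserves the leading term.

Finally suppose that $f=vs^j\ne0$. If the leading term of $\omega$ comes from $h$, replace $v$ by $tv$.
Otherwise $v$ is not a multiple of a vector of $V$, and the leading term is
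$j[v,\Phi^{-1}v]s^{j+j/p}$. If $\tau$ is scalar on $V$, move $v$ along the curve on which
$[\Phi v,v]$ is constant. If it is not, then $\tau$ is irreducible and $\zeta^{pj}=-\zeta^j$. Thus
$j/m=1-e/(2p-2)$ with $e$ odd and positive, and $j+j/p>m$ forces $e=1$. The other eigenvalue is
$\zeta^i$ with $i=j-m/2$, and
$$\frac im=\frac{p-2}{2p-2},\qquad\frac{i+j}m=\frac{3p-5}{2p-2}.$$
Here $H\ne H_0$ and $H\not\cong\Aut(\PSL_3(5))$, so $p\ne5$. Hence $p$ divides neither $i$ nor $i+j$.
Add $tv's^i$ to $f$, where $v'$ is an eigenvector for $\zeta^i$, and add a multiple of $ts^{i+j}$ to
$h$ so as to cancel $\frac12[\theta f,f]$. The remaining new terms of $\omega$ have degree less than
$j+j/p$. We have found a family in every case, which is a contradiction.
\end{proof}

We may take $Q=U_1$. The cover $Y$ admits no useful deformation of slope $\sigma_0$, but the group
$\mathrm{ASL}_2(p)$ provides one of slightly larger slope. Let $e_i$ generate $U_i/Z(P)$.

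\begin{lemma}\label{levi}
There is an integer $d$ with $2\le d\le p$ and $\sigma_0=1+d/(p^2-1)$. Put $\sigma_1=1+d/(p^2-p)$, and
put $\beta=d/(p-1)$ if $d<p$ and $\beta=1/(p-1)$ if $d=p$. Then over some $F$ there is an essential
cover of $\A$, with $\sigma=\sigma_1$ and $\kappa=1$, such that the following hold.
\begin{enumerate}
\item Its inertia group at infinity lies between $P$ and $B$, and it has
$f=a_1e_1x+a_2e_2x^\beta$.
\item If $d<p$, then $|a_1a_2|>1$. If $d=p$, then $|a_1a_2|=1$ and $|a_2|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local homomorphism of $Y$ has the form \eqref{AS} with $q=p^2$. By \eqref{digit}, the possible
slopes of such covers are the numbers $e/(p^2-1)$, where $p\nmid e$ and $e\equiv d_0$ or $pd_0$ modulo
$p^2-1$. By Lemma~\ref{key}, $\sigma_0$ is the second smallest of these. This gives the first claim,
with $d=d_0$ if $d_0>1$ and $d=p$ if $d_0=1$. For a suitable identification of $Q$ with $\FF_{p^2}$,
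the right-hand side of \eqref{AS} is $ax^{\sigma_0}+cx^{\sigma_0-1}$. As $\sigma_0$ is a $p$-adic unit,
we can scale and translate $x$ to make it $x^{\sigma_0}$. Put $y=x^{\sigma_0-1}S$. Since $\tau$ is
faithful on $Q$, the local homomorphism of $Y$ is the Galois action on the roots $S$ of
\begin{equation}\label{family}
x^d\bigl(S^p+bS+(1-d)bx\bigr)^p-S=x
\end{equation}
at $b=0$. For any $b$ the roots form an affine plane over $\FF_p$, so \eqref{family} defines an
$\mathrm{AGL}_2(p)$-cover of $\A\times\Gm$. Its determinant is a cyclic cover of degree prime to $p$,
and so is independent of $b$. Hence we have a family of $N_H(Q)$-covers. By Lemma~\ref{patch}, some
essential cover of $\A$ has the local homomorphism of \eqref{family} with $b$ transcendental. We now
compute this homomorphism, measuring degrees in $x$.

For a root $S$, the bracket in \eqref{family} has degree at most $(1-d)/p<0$. So $S=w+\epsilon$, where
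$w^p+bw=(d-1)bx$ and $\deg\epsilon\le(1-d)/p$. The $p$ choices of $w$ divide the roots into $p$
parallel lines. Thus we may take the inertia group to lie in $B$. The action of $P/U_2$ on these lines
has Artin--Schreier class $a_1x$ with $a_1\ne0$. Put $\delta=d/(p-1)$, $\ell=(b^px^d)^{1/(p-1)}$ and
$T=\ell\epsilon$. Then \eqref{family} becomes
$$T^p-T+b^{-p}\ell^{p-p^2}T^{p^2}=\ell(x+w).$$
The third term has degree at most $p(1+\delta-d)\le0$, so it does not affect the field generated by
$T$. The same calculation for the difference of two roots replaces $x+w$ by a constant. So the linear
part $P/U_1$ has class a non-zero multiple of $x^\delta$, which is equivalent to some $a_2x^\beta$. Thus
$f$ has the form given in (i).

Next, $\ell(x+w)$ is a non-zero constant multiple of
\begin{multline*}
w^{p\delta+p}(1+bw^{1-p})^\delta(1+bdw^{1-p})\\
=w^{p(1+\delta)}+\tfrac12d(1-d)b^2w^{\delta+d+2-p}+\cdots,
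\end{multline*}
because $\delta+d=0$ in $\FF_p$. The first term is equivalent to one in $w^{1+\delta}$, and $1+\delta$
is a $p$-adic unit. All other non-zero terms have smaller exponent, except for the second term when
$d=p-1$. In that case the two coefficients of $w^2$ are multiples of the distinct powers
$b^{(2-p)/(p^2-p)}$ and $b^{p/(p-1)}$, so they do not cancel. Hence the largest disc on which the cover
is trivial has radius of order $|w|^{-\delta}$ in the coordinate $w$. As $dx/dw$ is constant, it has
radius of order $|x|^{-\delta/p}$ in the coordinate $x$. So the slope is $1+\delta/p=\sigma_1$.

Rename the field of definition $k$, and let $m$ now denote the order of the tame part of the new
inertia group. By Lemma~\ref{omega}, $\omega$ has degree $m\sigma_1$ in $s$. This number is not an
integer if $d<p$, and is divisible by $p$ if $d=p$. So the leading term does not come from $h$, and its
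coefficient is a constant multiple of
$$a_1a_2^{1/p},\qquad a_1a_2^{1/p}-a_1^{1/p}a_2\qquad\text{or}\qquad a_1a_2,$$
according as $d<p-1$, $d=p-1$ or $d=p$. Since it is non-zero, the wild inertia group is $P$. Move
$(a_1,a_2)$ along the curve on which this expression is constant, scaling the coefficient of
$x^{1+\beta}$ in $h$ in proportion to $a_1a_2$. By Lemmas~\ref{patch} and \ref{omega}, the generic point
gives a $k$-normalized essential cover of slope $\sigma_1$. On the curve, $a_1a_2$ is non-constant if
$d<p$, and $a_2$ is non-constant if $d=p$. So (ii) holds for a suitable absolute value which is trivial
on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{L3}]
Take the cover of Lemma~\ref{levi}. By Lemma~\ref{tail}(ii) we may translate $x$ so that it has
essential good reduction on a disc $\log|x|\le u_*$. This changes neither $f$ nor $\kappa$. For
$u\ge u_*$ put $\rho(u)=u-\log R(\xi_{e^u})$. By Lemma~\ref{convex}, $\rho$ is convex, $\rho(u_*)=0$,
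and its derivative lies in $[\sigma_0,\sigma_1]$. Let $u_0\ge u_*$ be least such that
$\rho(u)=\sigma_1u$ for all $u\ge u_0$. Since $\rho\ge0$, we have $u_0\ge0$.

Let $A$ be the annulus $\log|x|>u_*$. As $2(\sigma_0-1)>\sigma_1-1$, Lemmas~\ref{convex}(iii) and
\ref{tail}(ii) show that the cover is essential on no closed disc in $A$. As $\rho>0$ on the skeleton,
$I_y\ne1$ there. So, by Lemma~\ref{tail}(i), the monodromy group over $A$ lies in $H$. It lies in $H_0$,
since a tame cover of an annulus which is trivial near one end is trivial. We may therefore apply
Lemma~\ref{disc} with $\Lambda$ the set of points, or the set of lines, of the projective plane over
$\FF_p$.

Put $\rho_1(u)=u+\log|a_1|$ and $\rho_2(u)=\beta u+\log|a_2|$. For large $u$, Lemma~\ref{annulus} gives
the following contributions of $P$-orbits to $\mu_\Lambda$:
\begin{equation}\label{orbits}
\begin{aligned}
&(p-1)\rho_i&&\text{for the orbit }P/U_{3-i},\\
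&(p^2-p)\rho+(p-1)\rho_i&&\text{for the orbit on which $U_i$ is regular.}
\end{aligned}
\end{equation}
The $P$-orbits on $\Lambda$ have lengths $1$, $p$ and $p^2$. So, for large $u$,
\begin{equation}\label{asymptote}
\mu_\Lambda(u)=(p^2-p)\sigma_1u+(p-1)\bigl((1+\beta)u+\log|a_1a_2|\bigr).
\end{equation}

We claim that $\mu_\Lambda(u_0)=(p^2-1)\sigma_1u_0$. If $u_0=u_*$, then both sides vanish, the value at
$u_*$ being understood as a limit. Suppose that $u_0>u_*$, and let $D$ be the monodromy group over a
thin annulus just inside $\log|x|=u_0$. There $\sigma_0\le\rho'<\sigma_1$, and so
$\rho'\notin(p^2-p)^{-1}\ZZ$. Put $U=O_p(D)$, and assume that $D$ lies in a conjugate of $B$. Choose
$z\in Z(U)^\#$ with $i_z$ maximal. There is an elementary abelian normal subgroup
$E=\gen z\times E_0$ of $D$ with $|U:E|\le p$, and $|D:E|$ divides $p^2-p$. By Lemma~\ref{annulus},
$i_g$ is constant on each coset $g\gen z\ne\gen z$, and
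$$\rho=\sum_{\ov g\in(D/E)^\#}i_{\ov g}+p\,i_{zE_0}.$$
The derivative of $i_{zE_0}$ lies in $|D:E_0|^{-1}\ZZ$. Hence $\rho'\in|D:E|^{-1}\ZZ$, a contradiction.
So $U$ is a radical and $D$ is irreducible on it. Then $i_g$ is the same for all $g\in U^\#$, and each
such $g$ moves $p^2$ members of $\Lambda$. This gives $\mu_\Lambda=(p^2-1)\rho$ on the thin annulus, and
the claim follows by continuity.

A convex function lies above its asymptote. So the claim and \eqref{asymptote} give
$$\sigma_1u_0\ge(1+\beta)u_0+\log|a_1a_2|.$$
If $d<p$, then $\sigma_1=1+\beta/p$ and $|a_1a_2|>1$, which is impossible. Hence $d=p$. Now equality
holds, so $\mu_\Lambda$ is affine for $u\ge u_0$, with derivative $p^2+p$.

Let $M\ge P$ be the monodromy group over $A$ if $u_0=u_*$, and over $\log|x|>u_0-\varepsilon$, with
$\varepsilon$ small, otherwise. We show that $M$ normalizes $U_1$. If $u_0=u_*$, then by
Lemma~\ref{disc} each component of $X_\Lambda$ has just one outer end. So $M$ has three orbits on
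$\Lambda$, and $M\le B$. Suppose that $u_0>u_*$. Take $D\le M$, and choose $\Lambda$ so that $U$ has a
regular orbit $\Lambda_0$. Just inside $u_0$, both $\mu_\Lambda$ and $\mu_{\Lambda_0}$ have derivative at
least $(p^2-1)\sigma_0=p^2+p-1$. So the derivative of $\mu_\Lambda$ increases by at most $1$, while
$X_\Lambda$ has three outer ends and at least two inner ends. By Lemma~\ref{disc}, $M$ is intransitive on
$\Lambda$. As $D$ has no fixed point and $P\le M$, the set $\Lambda_0$ is an $M$-orbit. Hence $M$
normalizes $U$, and $U=U_1$ or $U_2$. If $U=U_2$, then by \eqref{orbits} the derivative of
$\mu_{\Lambda_0}$ is eventually $p^2+1<p^2+p-1$, contrary to convexity. So $U=U_1$.

Finally let $\Lambda_1$ be the $M$-set of subgroups of order $p$ in $U_1$. Then
$\mu_{\Lambda_1}(u_0)=0$, either because $u_0=u_*$ or because $U=U_1$ acts trivially on $\Lambda_1$. But
convexity and \eqref{orbits} give $\mu_{\Lambda_1}(u_0)\ge(p-1)(\beta u_0+\log|a_2|)>0$. This
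contradiction proves the theorem.
\end{proof}

\section{The proof of Theorem~\ref{lie}}

We quote three results. First, if $H$ has $p$-rank at least $2$ and $O_{p'}(H)=1$, then $O_{p'}(G)=1$
and $F^*(G)$ is simple \cite[Lemmas 3.2 and 3.3]{PS1}. Second, suppose that $F^*(G)$ is simple and that
$t$ is an involution lying in a subnormal subgroup $\SL_2(q)$ of $C_G(t)$, with $q$ odd. Then $F^*(G)$
is of Lie type in odd characteristic or is $\mathrm M_{11}$ \cite[Corollary III]{Aschbacher}. Third,
suppose that $F^*(G)$ is one of these groups, that $p$ is odd, and that $G$ has $p$-rank at least $2$
and a strongly $p$-embedded subgroup. Then $F^*(G)$ has Lie rank $1$ in characteristic $p$, or it is
$\mathrm M_{11}$ and $p=3$ \cite[7.6.1]{GLS3}.

\begin{proof}[Proof of Theorem~\ref{lie}]
Take a counterexample with $|G|$ minimal, and put $H^*=F^*(H)$. By Theorem~\ref{L3}, $H^*$ is not of
type $\PSL_3$. Suppose that $H$ has a normal subgroup of index $p$. Since $H$ controls $p$-fusion, $G$
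has a normal subgroup $G_0$ of index $p$. Then $H\cap G_0$ is strongly $p$-embedded in $G_0$, which gives
a smaller counterexample. So $H=O^p(H)$.

Let $L_1\cong\SL_2(q)$ be a fundamental subgroup of $H^*$, and let $t$ be its involution. By
\cite[Table 4.5.1]{GLS3}, $O^{p'}(C_{H^*}(t))$ is a central product $L_1\cdots L_n$ of groups of Lie type
in characteristic $p$, which are permuted by $C_H(t)$, and $2\le n\le4$. The factors are all isomorphic
only when $n=4$ and $H^*\cong\mathrm P\Omega_8^+(q)$, or when $n=2$ and $H^*$ is $\PSp_4(q)$,
$\PSL_4(q)$, $\PSU_4(q)$ or $\mathrm G_2(q)$.

Suppose that $C_G(t)\not\le H$. Then $C_H(t)$ is strongly $p$-embedded in $C_G(t)$. Let $Q$, $\tau$ and
$Z$ be given by Theorem~\ref{main} for this pair. The $L_i$ generate their direct product modulo
$O_{p'}(C_H(t))$. Lemma~\ref{factors}, applied to the products over the $Q$-orbits, shows that
$Q\gen\tau$ permutes the $L_i$ transitively. So $n=2$ or $4$, and $Q$ normalizes each $L_i$ because $p$
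is odd. By Lemma~\ref{factors} again, $n=2$, $|Z|=p^2$, and $\tau$ interchanges $L_1$ and $L_2$. For the
four remaining families $\mathrm{Out}(H^*)$ has a normal $p$-complement. So $H/H^*$ is a $p'$-group and
$Q\le L_1L_2$. As $Q$ projects non-trivially to both factors, it lies in a unique Sylow $p$-subgroup
$P_1\times P_2$ of $L_1L_2$. This is abelian and $\tau$-invariant, so it equals $Z$, and $q=p$.

We claim that the group induced on $Z$ by its normalizer in $C_H(t)$ lies in a group generated by an
involution which interchanges $P_1$ and $P_2$, together with diagonal maps of square determinant. If
$H^*\cong\PSp_4(p)$, then $H\le\mathrm{SO}_5(p)$. If $H^*\cong\PSL_4(p)$ or $\PSU_4(p)$, then
$H=H^*\cong\mathrm P\Omega_6^\pm(p)$. In these cases $C_H(t)$ acts on $L_1L_2\cong\Omega_4^+(p)$ through
$\mathrm O_4^+(p)$. The latter group is generated by the interchange of the factors of
$\FF_p^2\otimes\FF_p^2$ and the maps $g_1\otimes g_2$ with $\det g_1\det g_2=1$. If $g_i$ normalizes $P_i$,
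then it acts on $P_i$ as $\det g_i$ times a square, and the claim follows. If $H^*\cong\mathrm G_2(p)$,
then $L_1$ and $L_2$ can be interchanged only when $p=3$ and $H=\Aut(H^*)$. Here the torus induces
$\pm1$ on $Z$, and a graph involution centralizing $t$ interchanges the factors. So the claim holds in
this case as well.

By the claim, $\tau^2$ acts on $Z$ as a scalar which is a square in $\FF_p$. So $\tau$ is reducible on
$Z$, against Theorem~\ref{main}(i). We conclude that $C_G(t)\le H$, and $L_1$ is subnormal in $C_G(t)$.
By the three quoted results, $F^*(G)$ has Lie rank $1$ in characteristic $p$, or is $\mathrm M_{11}$ with
$p=3$. In these groups distinct Sylow $p$-subgroups intersect trivially, and this property passes to
subgroups. But $H^*\le F^*(G)$, and $H^*$ does not have the property because its Lie rank is at least
$2$. This contradiction completes the proof.
\end{proof}

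\end{document}
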